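\documentclass[a4paper,leqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\mathrm d}
\newcommand{\E}{\mathrm E}
\newcommand{\En}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\Bl}{\mathcal B}
\newcommand{\adcr}{\mathcal R_\eta}
\newcommand{\Haus}{\mathcal H^1}
\newcommand{\tilt}{\tilde t}
\newcommand{\till}{\tilde l}
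\newcommand{\tilga}{\widetilde\Gamma}
\newcommand{\tild}{\widetilde{\mathcal D}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\title[A short proof of crack growth by vanishing viscosity]{A short proof of crack growth by vanishing viscosity in planar elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Almi, Lazzaroni, and Lucardesi on quasistatic crack growth along an unknown path in planar linearized elasticity. The energy release rate is computed by shortening the crack, so it cannot depend on how the crack continues. The proof uses no stress intensity factors, no approximation by smooth cracks, and no a priori energy estimates.
\end{abstract}
\maketitle

{\small
\noindent{\bf Keywords:} brittle fracture; Griffith's criterion; energy release rate; vanishing viscosity.

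\noindent{\bf 2020 MSC:} 74R10, 35Q74, 35R35, 49J45.
}

\section*{Introduction}

According to Griffith \cite{Gri}, a crack in a slowly loaded brittle body advances only when the elastic energy released per unit length of new crack, the \emph{energy release rate}, reaches the \emph{toughness} of the material. Along a prescribed path, evolutions obeying this criterion were constructed in \cite{KMZ,NO,TZ}. When the path is unknown, two more facts are needed. The energy release rate must be determined by the current crack, whatever its continuation, and it must be continuous on a compact class of cracks. Lazzaroni and Toader \cite{LT1,LT2} proved both facts in antiplane elasticity, for a class of $C^{1,1}$ cracks, and obtained an evolution by vanishing viscosity. Almi, Lazzaroni, and Lucardesi \cite{ALL} proved the corresponding theorem in planar elasticity. This paper gives a simpler proof of their theorem.

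The hardest step in \cite{ALL} is the independence of the continuation. The crack, the elasticity tensor, and the volume force are approximated until the singular expansion of \cite{AL} applies and expresses the energy release rate through two stress intensity factors. For smoother continuations, independence results are found in \cite{BK,KS}. For cracks that are merely connected, the behavior near the tip is studied in \cite{BCL,LLN}.

Our starting point is that no information on the singularity is needed. The energy has a \emph{two-sided} derivative with respect to the length of the crack. The left derivative compares the crack only with its own subsets, so it does not depend on the continuation. Therefore the right derivative does not depend on it either. Two-sided differentiability is already in \cite[Proposition~3.1]{ALL}, but this consequence is not drawn there. We prove it anew, by letting the crack slide along itself under the flow of a Lipschitz vector field. The resulting formula holds for every such field, and continuity then follows from the Arzel\`a--Ascoli theorem.

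The rest of the argument also becomes shorter. Nearby cracks are pulled back to a fixed one, so Korn's inequality is needed on only one domain at a time. The energy release rate is bounded, being continuous on a compact set, and this bounds the discrete speeds without any energy estimate. Finally, the limit of vanishing viscosity is taken once, in the arc-length variable, and both forms of Griffith's criterion are read off from Lemma~\ref{l:signs}.

Most of the tools are known. Computing the energy release rate by deforming the domain goes back to \cite{DD,Oht}; see \cite{KW} for Lipschitz deformations. That only the motion of the tip matters in such a computation is in the spirit of the structure theorem of \cite{FS}. Formula \eqref{e:J}, the comparison \eqref{e:sandwich}, and the matching of nearby cracks by bi-Lipschitz maps are used in \cite{ALL}. The viscous flow rule is familiar from prescribed paths \cite{KMZ}, the arc-length reparametrization is due to \cite{EM}, and the argument for Lemma~\ref{l:signs}(a) is in \cite{ALL}. The only result on cracks that we use without proof is the compactness of the admissible class, from \cite{LT1}.

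The main results are Theorems~\ref{t:bv} and~\ref{t:param}. Together with Proposition~\ref{p:viscous}, they are the existence results of \cite{ALL}, whose arXiv numbering we follow. As in \cite{ALL}, stability is asserted only while the geometric constraints allow the crack to grow. Remark~\ref{r:proviso} explains this necessary proviso.

\subsection*{Notation}
We write $A:B$ for the scalar product of matrices, $\E v$ for the symmetric part of $\nabla v$, $\Lip(h)$ for the Lipschitz constant of $h$, and $a^+:=\max\{a,0\}$. If $\Ga$ is a closed null set and $v\in H^1(\Om\setminus\Ga;\R^2)$, we regard $v$ and $\nabla v$ as elements of $L^2(\Om)$. Convergence of cracks is meant in the Hausdorff metric. Subsequences are not relabeled.

\section{Description of the model and existence results}

Let $\Om\subset\R^2$ be a bounded connected open set with Lipschitz boundary, and fix $\eta>0$ and $T>0$.

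\subsection{Admissible cracks}
We use the classes of \cite{LT1,LT2,ALL}.

\begin{definition}
A closed set $\Ga\subseteq\overline\Om$ belongs to $\adcr^0$ if
\begin{itemize}
\item[(a)] it consists of finitely many $C^{1,1}$ arcs, each touching $\partial\Om$ at most at one endpoint;
\item[(b)] $\Haus(\Ga\cap\Om)>0$, and $\Om\setminus\Ga$ is connected and is a finite union of Lipschitz domains;
\item[(c)] each $x\in\Ga$ is the point of tangency of two disjoint open discs of radius $\eta$ that do not meet $\Ga$.
\end{itemize}
\end{definition}

The components of such a set are simple arcs with curvature at most $1/\eta$. Their endpoints in $\Om$ are the \emph{tips}. Fix an initial crack $\Ga_0\in\adcr^0$ with $M$ tips. Cutting each component with two tips at an intermediate point, we write $\Ga_0=\bigcup_{m=1}^M\Ga_0^m$, where the arc $\Ga_0^m$ has length $l_0^m>0$ and runs from $\partial\Om$, or from a cutting point, to the $m$-th tip.

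\begin{definition}
A set $\Ga\in\adcr^0$ is \emph{admissible}, and we write $\Ga\in\adcr$, if
\begin{itemize}
\item[(d)] $\Ga=\bigcup_{m=1}^M\Ga^m$, where the $\Ga^m$ are connected and any two share at most one point;
\item[(e)] $\Ga^m\supseteq\Ga_0^m$ for all $m$;
\item[(f)] each point of $\Ga^m\setminus\Ga_0^m$ has distance at least $2\eta$ from $\partial\Om\cup\bigcup_{j\ne m}\Ga^j$.
\end{itemize}
\end{definition}

Thus $\Ga^m$ is a simple arc that continues $\Ga_0^m$ past its tip. We denote its length by $l^m$, its arc-length parametrization by $\ga^m\colon[0,l^m]\to\Ga^m$, and its tip by $P^m:=\ga^m(l^m)$. We set $l:=(l^1,\dots,l^M)$. These symbols inherit the indices and arguments of the crack.

\subsection{The mechanical energy and the incremental scheme}
Let $\partial_D\Om\ne\emptyset$ and $\partial_S\Om$ be disjoint relatively open subsets of $\partial\Om$. We assume that
\begin{itemize}
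\item[(H1)] $w\in AC([0,T];H^1(\Om\setminus\Ga_0;\R^2))$;
\item[(H2)] $f\in AC([0,T];L^2(\Om;\R^2))$ and $g\in AC([0,T];L^2(\partial_S\Om;\R^2))$;
\item[(H3)] $\C(x)$ is a symmetric positive definite operator on symmetric $2\times2$ matrices, Lipschitz in $x\in\overline\Om$;
\item[(H4)] $\kappa\colon\overline\Om\to(0,+\infty)$ is continuous.
\end{itemize}
The isotropic tensors of \cite{ALL} satisfy (H3). We extend $\C$ by zero on skew-symmetric matrices, so that $\C\nabla v:\nabla v=\C\E v:\E v$.

A \emph{load} is an element $z=(w,f,g)$ of $Z:=H^1(\Om\setminus\Ga_0;\R^2)\times L^2(\Om;\R^2)\times L^2(\partial_S\Om;\R^2)$. We set
\begin{gather}
\I_z(v):=\frac12\int_\Om\C\nabla v:\nabla v\,\de x-\int_\Om f\cdot v\,\de x-\int_{\partial_S\Om}g\cdot v\,\de\Haus,\notag\\
\En(z;\Ga):=\min\{\I_z(v):v\in H^1(\Om\setminus\Ga;\R^2),\ v=w\text{ on }\partial_D\Om\}.\label{e:min}
\end{gather}
By (b), Korn's inequality and Rellich's theorem hold in $\Om\setminus\Ga$. Since this set is connected, the quadratic part of $\I_z$ is coercive on
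\[
H_\Ga:=\{v\in H^1(\Om\setminus\Ga;\R^2):v=0\text{ on }\partial_D\Om\}.
\]
So \eqref{e:min} has a unique solution $u(z;\Ga)$, which is a bounded linear function of $z$. The total energy is
\[
\F(z;\Ga):=\En(z;\Ga)+\int_\Ga\kappa\,\de\Haus .
\]
We write $t$ in place of $z$ when the load is $z(t):=(w(t),f(t),g(t))$.

For $k\in\mathbb N$ take partitions $0=t_{k,0}<\dots<t_{k,k}=T$ whose mesh tends to $0$ as $k\to\infty$. For $\eps>0$ set $\Ga_{\eps,k,0}:=\Ga_0$, and for $i\ge1$ choose any solution $\Ga_{\eps,k,i}$ of
\begin{equation}\label{e:incr}
\min\Big\{\F(t_{k,i};\Ga)+\frac\eps2\sum_{m=1}^M\frac{(l^m-l^m_{\eps,k,i-1})^2}{t_{k,i}-t_{k,i-1}}:\ \Ga\in\adcr,\ \Ga\supseteq\Ga_{\eps,k,i-1}\Big\}.
\end{equation}
Solutions exist by Corollary~\ref{c:cont}. (In \cite{ALL} the scheme is displayed with $\Haus(\Ga)$ as surface term, but the proofs use $\int_\Ga\kappa\,\de\Haus$, as here.) We set $\Ga_{\eps,k}(0):=\Ga_0$ and $\Ga_{\eps,k}(t):=\Ga_{\eps,k,i}$ for $t\in(t_{k,i-1},t_{k,i}]$.

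\subsection{Existence results}
Fix $\Ga\in\adcr$ and $m$. A \emph{continuation} of $\Ga^m$ is an extension of $\ga^m$ to an injective unit-speed $C^{1,1}$ curve on $[0,l^m+a]$, $a>0$, whose new points lie in $\Om\setminus\Ga$. It need not be admissible. For small $|\delta|$, let $\Sigma_\delta$ be the crack obtained from $\Ga$ by replacing $\Ga^m$ with the initial piece of length $l^m+\delta$ of this curve. For $\delta\le0$ the set $\Sigma_\delta$ depends only on $\Ga$. We define the $m$-th \emph{energy release rate} by
\begin{equation}\label{e:G}
\G^m(z;\Ga):=-\lim_{\delta\to0^-}\frac{\En(z;\Sigma_\delta)-\En(z;\Ga)}{\delta}.
\end{equation}
Theorem~\ref{t:err} shows that this limit exists and equals the two-sided limit along every continuation. Hence $\G^m$ is the energy release rate of \cite{ALL}.

\begin{definition}
The $m$-th tip of $\Ga\in\adcr$ is \emph{blocked} if every admissible crack containing $\Ga$ has the same $m$-th arc as $\Ga$. Let $\Bl^m$ be the closure in $[0,T]\times\adcr$ of the set of those pairs $(t_{k,i},\Ga_{\eps,k,i})$ whose $m$-th tip is blocked. We call the $m$-th tip \emph{free} at $(t,\Ga)$ if $(t,\Ga)\notin\Bl^m$.
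\end{definition}

\begin{remark}\label{r:proviso}
The results of \cite{ALL} carry the proviso that the algorithm keeps finding cracks that can be extended; see \cite[Remark~1.4]{ALL}. Under this proviso $\Bl^m=\emptyset$, all tips are always free, and the next three statements are exactly those of \cite{ALL}. If the proviso holds up to a time $T'$, all tips are free before $T'$. We do not assume it: freeness enters only in the stability inequalities (G2)$_\eps$, (G2), and (pG2). There it cannot be dropped. Indeed, it may happen that $\adcr=\{\Ga_0\}$, and then stability fails for large multiples of any load with $\G^m>0$. Remark~\ref{r:free} gives a geometric test for freeness.
\end{remark}

Hypotheses (H1)--(H4) are in force from now on. Along an evolution we abbreviate $\G^m_\eps(t):=\G^m(t;\Ga_\eps(t))$, $\G^m(t):=\G^m(t;\Ga(t))$, and $\widetilde\G^m(\sigma):=\G^m(\tilt(\sigma);\tilga(\sigma))$.

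\begin{proposition}\label{p:viscous}
For each $\eps>0$ there is a nondecreasing $\Ga_\eps\colon[0,T]\to\adcr$ such that, along a subsequence, $\Ga_{\eps,k}(t)\to\Ga_\eps(t)$ for every $t$. The lengths $l^m_\eps$ are Lipschitz, $\eps\|\dot l^m_\eps\|_{L^2}^2$ is bounded independently of $\eps$, and for every $m$ and a.e.\ $t$
\begin{itemize}
\item[(G1)$_\eps$] $\dot l^m_\eps(t)\ge0$;
\item[(G2)$_\eps$] $\kappa(P^m_\eps(t))-\G^m_\eps(t)+\eps\dot l^m_\eps(t)\ge0$ if the $m$-th tip is free at $(t,\Ga_\eps(t))$;
\item[(G3)$_\eps$] $\dot l^m_\eps(t)\,[\kappa(P^m_\eps(t))-\G^m_\eps(t)+\eps\dot l^m_\eps(t)]=0$.
\end{itemize}
\end{proposition}

\begin{theorem}\label{t:bv}
Every sequence $\eps\to0$ has a subsequence along which $\Ga_\eps(t)\to\Ga(t)\in\adcr$ for every $t\in[0,T]$. The limit is nondecreasing, $\Ga(0)=\Ga_0$, and for every $m$
\begin{itemize}
\item[(G1)] $\dot l^m(t)\ge0$ for a.e.\ $t$;
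\item[(G2)] $\G^m(t)\le\kappa(P^m(t))$ at every $t\in[0,T]$ at which $l^m$ is continuous and the $m$-th tip is free;
\item[(G3)] $\dot l^m(t)\,[\kappa(P^m(t))-\G^m(t)]=0$ for a.e.\ $t$.
\end{itemize}
\end{theorem}

The jumps of this evolution are described by the next theorem.

\begin{theorem}[Griffith's criterion]\label{t:param}
There are Lipschitz maps $\tilt\colon[0,S]\to[0,T]$, onto, and $\tilga\colon[0,S]\to\adcr$, with Lipschitz arcs $\tilga^m$ and lengths $\till^m$, such that for every $m$ and a.e.\ $\sigma$
\begin{itemize}
\item[(pG1)] $\tilt'(\sigma)\ge0$ and $(\till^m)'(\sigma)\ge0$;
\item[(pG2)] if $\tilt'(\sigma)>0$ and the $m$-th tip is free, then $\widetilde\G^m(\sigma)\le\kappa(\widetilde P^m(\sigma))$;
\item[(pG3)] if $\tilt'(\sigma)>0$ and $(\till^m)'(\sigma)>0$, then $\widetilde\G^m(\sigma)=\kappa(\widetilde P^m(\sigma))$;
\item[(pG4)] if $\tilt'(\sigma)=0$, then $(\till^j)'(\sigma)>0$ for some $j$, and $\widetilde\G^j(\sigma)\ge\kappa(\widetilde P^j(\sigma))$ for each such $j$.
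\end{itemize}
With $\tilde u:=u(\tilt;\tilga)$, for every $s\in[0,S]$ we have
\begin{equation}\label{e:balance}
\begin{split}
\F(\tilt(s);\tilga(s))={}&\F(0;\Ga_0)-\sum_{m=1}^M\int_0^s\big(\widetilde\G^m-\kappa(\widetilde P^m)\big)(\till^m)'\,\de\sigma\\
&+\int_0^s\!\!\int_\Om\big(\C\E\tilde u:\E\dot w(\tilt)-\dot f(\tilt)\cdot\tilde u-f(\tilt)\cdot\dot w(\tilt)\big)\,\tilt'\,\de x\,\de\sigma\\
&-\int_0^s\!\!\int_{\partial_S\Om}\big(\dot g(\tilt)\cdot\tilde u+g(\tilt)\cdot\dot w(\tilt)\big)\,\tilt'\,\de\Haus\,\de\sigma .
\end{split}
\end{equation}
Moreover $\tilga(\sigma)=\Ga(\tilt(\sigma))$ whenever $\tilt'(\sigma)>0$, with $\Ga$ as in Theorem~\ref{t:bv}.
\end{theorem}

\section{Preliminary results}

We start from the following geometric fact.

\begin{theorem}[{\cite[Proposition~2.9 and Remark~2.10]{LT1}; see also \cite{LT2}}]\label{t:compact}
The class $\adcr$ is compact in the Hausdorff metric, and its elements have uniformly bounded length.
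\end{theorem}

For $\Ga\in\adcr$ and $r\in\prod_m[l_0^m,l^m]$, put
\[
\Ga[r]:=\bigcup_{m=1}^M\ga^m([0,r^m]).
\]
These sets are the admissible cracks contained in $\Ga$. (Only (b) needs a check: a removed piece of arc is covered by a small triangle with vertex at the new tip and finitely many discs.) In the next lemma each $\ga^m$ is extended to $[0,+\infty)$ by its tangent half-line.

\begin{lemma}\label{l:arcs}
If $\Ga_n\to\Ga$ in $\adcr$, then $l_n\to l$, and $\ga_n^m\to\ga^m$ in $C^1$ on bounded intervals. In particular $P^m$ and $\int_\Ga\kappa\,\de\Haus$ are continuous on $\adcr$, and
\begin{equation}\label{e:trunc}
\Ga_n[r_n]\to\Ga[r]\qquad\text{whenever }r_n\to r.
\end{equation}
\end{lemma}

\begin{proof}
Lengths and curvatures are bounded. So every subsequence has a further subsequence with $l_n\to\bar l$ and $\ga_n^m\to\bar\ga^m$ in $C^1$ on bounded intervals. The curve $\bar\ga^m$ has unit speed, agrees with $\ga^m$ on $[0,l_0^m]$, and is affine beyond $\bar l^m$. Moreover $\Ga=\bigcup_m\bar\ga^m([0,\bar l^m])$. A unit-speed $C^1$ curve cannot turn back inside a simple arc, so $\bar l=l$ and $\bar\ga^m=\ga^m$.
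\end{proof}

All our vector fields and changes of variables come from one extension lemma.

\begin{lemma}\label{l:ext}
There are a compact set $K\subset\Om$ and a constant $C$ with the following property. Let $\Ga\in\adcr$, and let $h^m\colon[0,l^m]\to\R^2$, $m=1,\dots,M$, be $L$-Lipschitz and vanish on $[0,l_0^m/2]$. Then there is $h\colon\R^2\to\R^2$, supported in $K$, such that $h\circ\ga^m=h^m$ for all $m$ and $\Lip(h)\le CL$.

The same holds if an arc of $\Ga$ is replaced by a continuation, with $K$ and $C$ depending on it.
\end{lemma}

\begin{proof}
There is $c>0$ such that, for all $\Ga\in\adcr$ and all $m$,
\begin{equation}\label{e:chord}
|\ga^m(s)-\ga^m(s')|\ge c|s-s'|,\qquad
\dist\Big(\ga^m([l_0^m/2,l^m]),\,\partial\Om\cup\bigcup_{j\ne m}\Ga^j\Big)\ge c .
\end{equation}
For $|s-s'|\le\eta$, the curvature bound gives the first inequality with $c=1/2$. The remaining inequalities say that positive continuous functions have positive minima on compact sets, by Theorem~\ref{t:compact} and Lemma~\ref{l:arcs}. A single continuation satisfies \eqref{e:chord} for the same reasons.

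Let $K:=\{x\in\Om:\dist(x,\partial\Om)\ge c/2\}$. Set $h:=h^m\circ(\ga^m)^{-1}$ on $\Ga^m$ and $h:=0$ outside $K$. On each arc, $h$ is $(L/c)$-Lipschitz. Two points that do not lie on a common arc either both carry the value $0$ or are at least $c/2$ apart, and $|h|\le L\max_m l^m$. So $\Lip(h)\le CL$ where $h$ is defined. McShane's theorem extends each component to $\R^2$ with the same Lipschitz constant.
\end{proof}

We call $(\Phi_n)$ a \emph{vanishing perturbation} if the maps $\Phi_n-id\colon\R^2\to\R^2$ are supported in a fixed compact subset of $\Om$ and $\Lip(\Phi_n-id)\to0$. For large $n$, $\Phi_n$ is then a bi-Lipschitz map of $\Om$ onto itself, and the inverses also form a vanishing perturbation. Moreover
\begin{equation}\label{e:comp}
\psi_n\circ\Phi_n\to\psi\ \text{ in }L^2(\Om)\qquad\text{whenever }\psi_n\to\psi\text{ in }L^2(\Om).
\end{equation}
Indeed, the composition operators are uniformly bounded on $L^2(\Om)$, and \eqref{e:comp} is clear when $\psi_n=\psi$ is uniformly continuous.

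\begin{lemma}\label{l:pull}
Let $\Ga\in\adcr$, let $z_n\to z$ in $Z$, and let $(\Phi_n)$ be a vanishing perturbation. For large $n$, problem \eqref{e:min} with load $z_n$ and crack $\Phi_n(\Ga)$ has a unique solution $u_n$, and $u_n\circ\Phi_n\to u(z;\Ga)$ in $H^1(\Om\setminus\Ga;\R^2)$.
\end{lemma}

\begin{proof}
The map $v\mapsto v\circ\Phi_n^{-1}$ is an isomorphism of $H^1(\Om\setminus\Ga;\R^2)$ onto $H^1(\Om\setminus\Phi_n(\Ga);\R^2)$ and preserves traces on $\partial\Om$. Changing variables, $\I_{z_n}(v\circ\Phi_n^{-1})=\frac12\mathcal A_n(v,v)-\mathcal L_n(v)$, where
\begin{align}
\mathcal A_n(v,v)&=\int_\Om(\C\circ\Phi_n)\big(\nabla v(\nabla\Phi_n)^{-1}\big):\big(\nabla v(\nabla\Phi_n)^{-1}\big)\det\nabla\Phi_n\,\de x,\label{e:An}\\
\mathcal L_n(v)&=\int_\Om(f_n\circ\Phi_n)\cdot v\,\det\nabla\Phi_n\,\de x+\int_{\partial_S\Om}g_n\cdot v\,\de\Haus .\notag
\end{align}
The coefficients of $\mathcal A_n$ converge uniformly, and \eqref{e:comp} applies to $f_n$. So $\mathcal A_n$ and $\mathcal L_n$ converge in norm to the bilinear and linear forms of $\I_z$. The limit bilinear form is coercive on $H_\Ga$, hence so is $\mathcal A_n$ for large $n$. Therefore $u_n$ exists, and $u_n\circ\Phi_n-w_n$ is the unique $y\in H_\Ga$ with
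\[
\mathcal A_n(y,\cdot)=\mathcal L_n-\mathcal A_n(w_n,\cdot)\quad\text{on }H_\Ga .
\]
Inversion of operators is continuous in norm, and the convergence follows.
\end{proof}

From now on $\varphi^m$ denotes the continuous function that equals $0$ on $[0,l_0^m/2]$, equals $1$ on $[3l_0^m/4,+\infty)$, and is affine in between.

\begin{corollary}\label{c:cont}
The displacement $u(z;\Ga)$, its gradient, and its trace on $\partial_S\Om$ depend continuously in $L^2$ on $(z,\Ga)\in Z\times\adcr$. Hence $\F$ is continuous and \eqref{e:incr} has a solution.
\end{corollary}

\begin{proof}
Let $(z_n,\Ga_n)\to(z,\Ga)$. The functions
\[
h_n^m(s):=\ga_n^m\big(s+(l_n^m-l^m)\varphi^m(s)\big)-\ga^m(s),\qquad s\in[0,l^m],
\]
vanish on $[0,l_0^m/2]$, and $\Lip(h_n^m)\to0$ by Lemma~\ref{l:arcs}. With $h_n$ given by Lemma~\ref{l:ext}, $\Phi_n:=id+h_n$ is a vanishing perturbation, and $\Phi_n(\Ga)=\Ga_n$ for large $n$. Apply Lemma~\ref{l:pull}, and then \eqref{e:comp} with $\Phi_n^{-1}$. Finally, \eqref{e:incr} minimizes a continuous function on a nonempty compact set.
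\end{proof}

The following remark is not used in the proofs.

\begin{remark}\label{r:free}
The $m$-th tip is free at $(t,\Ga)$ whenever $P^m$ has distance greater than $2\eta$ from $\partial\Om$, from the other arcs, and from $\{\ga^m(s):0\le s\le l^m-\pi\eta\}$.

This condition is open by Lemma~\ref{l:arcs}, so it suffices to show that adding a short tangent segment gives an admissible crack. Condition (b) persists, because the longer crack is the image of $\Ga$ under a $C^1$ diffeomorphism equal to the identity away from the tip. Condition (f) is clear, and so is (c) for points more than $2\eta$ apart. It remains to check (c) for points $\ga^m(s_0)$ and $\ga^m(s)$ with $|s-s_0|\le\pi\eta$. Let $x_0$ be the center of a disc of radius $\eta$ tangent at $\ga^m(s_0)$, and let $p:=(|\ga^m-x_0|^2-\eta^2)/2$. Then $p(s_0)=p'(s_0)=0$ and $p''\ge1-|\ga^m-x_0|/\eta\ge-p/\eta^2$. Hence
\[
p(s)=\eta\int_{s_0}^s\sin\Big(\frac{s-\tau}{\eta}\Big)\Big(p''+\frac p{\eta^2}\Big)(\tau)\,\de\tau\ge0,
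\]
so $\ga^m(s)$ lies outside the disc.
\end{remark}

\section{The energy release rate}

Fix $m$. A \emph{sliding field} for $\Ga$ is a Lipschitz map $V\colon\R^2\to\R^2$, compactly supported in $\Om$, such that
\[
V\circ\ga^m=\varphi^m\,(\ga^m)'\ \text{ on }[0,l^m],\qquad V=0\ \text{ on }\Ga^j\text{ for }j\ne m .
\]
By Lemma~\ref{l:ext}, each $\Ga\in\adcr$ has a sliding field supported in $K$, with Lipschitz constant bounded independently of $\Ga$. For a sliding field $V$ and $u:=u(z;\Ga)$, set
\begin{equation}\label{e:J}
J(z,\Ga,V):=\int_\Om\Big(\C\nabla u:(\nabla u\nabla V)-\tfrac12\,\C\nabla u:\nabla u\,\dive V-\tfrac12(\mathrm D\C\,V)\nabla u:\nabla u-f\cdot(\nabla u\,V)\Big)\de x,
\end{equation}
where $\mathrm D\C\,V:=\sum_iV_i\,\partial_i\C$.

\begin{proposition}\label{p:flow}
Let $\Phi_\delta$ be the flow of a sliding field $V$ for $\Ga\in\adcr$. Then $\delta\mapsto\En(z;\Phi_\delta(\Ga))$ has the two-sided derivative $-J(z,\Ga,V)$ at $\delta=0$.
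\end{proposition}

\begin{proof}
Write $\Phi_\delta=id+\delta h_\delta$. As $\delta\to0$ we have $h_\delta\to V$ uniformly, and $\Lip(h_\delta)$ stays bounded by Gronwall's lemma. Hence $\nabla h_\delta\to\nabla V$ weakly$^*$ in $L^\infty$, and $\Phi_\delta$ is a vanishing perturbation. By Lemma~\ref{l:pull}, $v_\delta:=u(z;\Phi_\delta(\Ga))\circ\Phi_\delta$ tends to $u$ in $H^1(\Om\setminus\Ga;\R^2)$. Minimality gives
\begin{equation}\label{e:sandwich}
\I_z(v_\delta\circ\Phi_{-\delta})-\I_z(v_\delta)\le\En(z;\Phi_\delta(\Ga))-\En(z;\Ga)\le\I_z(u\circ\Phi_{-\delta})-\I_z(u).
\end{equation}
It therefore suffices to prove that, for \emph{any} family $v_\delta\to u$ in $H^1(\Om\setminus\Ga;\R^2)$,
\begin{equation}\label{e:quot}
\frac{\I_z(v_\delta\circ\Phi_{-\delta})-\I_z(v_\delta)}\delta\to-J(z,\Ga,V)\qquad\text{as }\delta\to0 .
\end{equation}
The surface force does not contribute, since $\Phi_\delta=id$ near $\partial\Om$.

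\emph{The quadratic term.} Uniformly in $\Om$,
\[
(\nabla\Phi_\delta)^{-1}=\mathbf I-\delta\nabla h_\delta+O(\delta^2),\qquad\det\nabla\Phi_\delta=1+\delta\dive h_\delta+O(\delta^2).
\]
Also $\C\circ\Phi_\delta=\C+\delta\,\C_\delta$, where $\C_\delta$ is bounded and tends to $\mathrm D\C\,V$ a.e., by Rademacher's theorem. By \eqref{e:An}, the quadratic term contributes to \eqref{e:quot}
\[
\int_\Om\Big(-\C\nabla v_\delta:(\nabla v_\delta\nabla h_\delta)+\tfrac12\,\C\nabla v_\delta:\nabla v_\delta\,\dive h_\delta+\tfrac12\,\C_\delta\nabla v_\delta:\nabla v_\delta\Big)\de x+O(\delta).
\]
Products of two entries of $\nabla v_\delta$ converge in $L^1$, and their coefficients converge weakly$^*$ in $L^\infty$. The limit gives the first three terms of $-J$.

\emph{The volume force.} Each point of $\Ga$ either is fixed by the flow or lies on the orbit of $P^m$. So the orbit of almost every point avoids $\Ga$. If $v\in H^1(\Om\setminus\Ga;\R^2)$ is smooth in $\Om\setminus\Ga$, integration along these orbits gives
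\[
v\circ\Phi_{-\delta}-v=-\int_0^\delta(\nabla v\,V)\circ\Phi_{-\tau}\,\de\tau\qquad\text{in }L^2(\Om).
\]
By the Meyers--Serrin theorem the identity extends to all $v\in H^1(\Om\setminus\Ga;\R^2)$. With \eqref{e:comp}, it shows that $(v_\delta\circ\Phi_{-\delta}-v_\delta)/\delta\to-\nabla u\,V$ in $L^2(\Om)$. This gives the last term of $-J$.
\end{proof}

\begin{theorem}\label{t:err}
Let $z\in Z$ and $\Ga\in\adcr$.
\begin{itemize}
\item[(i)] The limit \eqref{e:G} exists, and $\G^m(z;\Ga)=J(z,\Ga,V)$ for every sliding field $V$.
\item[(ii)] Along every continuation of $\Ga^m$, the function $\delta\mapsto\En(z;\Sigma_\delta)$ is differentiable at $0$, with derivative $-\G^m(z;\Ga)$.
\item[(iii)] $\G^m$ is continuous on $Z\times\adcr$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $\theta_\delta$ be the flow of $\varphi^m$ on $[0,+\infty)$. By uniqueness for ordinary differential equations, $\Phi_\delta\circ\ga^m=\ga^m\circ\theta_\delta$ on $[0,l^m]$ for $\delta\le0$, while the other arcs stay fixed. For small $|\delta|$, $\theta_\delta$ maps $[0,l^m]$ onto $[0,l^m+\delta]$. So $\Phi_\delta(\Ga)=\Sigma_\delta$ for small $\delta\le0$, and Proposition~\ref{p:flow} applies.

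(ii) Use Lemma~\ref{l:ext} to choose a sliding field for the continued crack. It is also a sliding field for $\Ga$, and now $\Phi_\delta(\Ga)=\Sigma_\delta$ for small $\delta$ of either sign. By Proposition~\ref{p:flow} the two-sided derivative exists. It equals the left derivative, which is $-\G^m(z;\Ga)$.

(iii) Let $(z_n,\Ga_n)\to(z,\Ga)$, and take equi-Lipschitz sliding fields $V_n$ for $\Ga_n$, supported in $K$. Every subsequence has a further subsequence along which $V_n\to V$ uniformly and $\nabla V_n\to\nabla V$ weakly$^*$ in $L^\infty$. By Lemma~\ref{l:arcs}, $V$ is a sliding field for $\Ga$. By Corollary~\ref{c:cont}, $\nabla u(z_n;\Ga_n)\to\nabla u(z;\Ga)$ in $L^2$. Hence $J(z_n,\Ga_n,V_n)\to J(z,\Ga,V)$, and we conclude by (i).
\end{proof}

The \emph{driving force}
\[
\D^m(z;\Ga):=\G^m(z;\Ga)-\kappa(P^m)
\]
is thus continuous. Since $[0,T]\times\adcr$ is compact, there is $\Lambda>0$ such that
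\begin{equation}\label{e:Lambda}
|\D^m(t;\Ga)|\le\Lambda\qquad\text{for all }t\in[0,T],\ \Ga\in\adcr,\ m=1,\dots,M.
\end{equation}

\begin{corollary}\label{c:C1}
For fixed $\Ga\in\adcr$, the function $(z,r)\mapsto\F(z;\Ga[r])$ is of class $C^1$ on $Z\times\prod_m[l_0^m,l^m]$, where factors reduced to a point are ignored. Its derivative in $r^m$ is $-\D^m(z;\Ga[r])$. With $u:=u(z;\Ga[r])$, its derivative in $z$ in the direction $\dot z=(\dot w,\dot f,\dot g)$ is
\begin{equation}\label{e:power}
\int_\Om\big(\C\E u:\E\dot w-\dot f\cdot u-f\cdot\dot w\big)\,\de x-\int_{\partial_S\Om}\big(\dot g\cdot u+g\cdot\dot w\big)\,\de\Haus .
\end{equation}
\end{corollary}

\begin{proof}
The derivative in $r^m$ is given by Theorem~\ref{t:err}. In $z$, the energy is a continuous quadratic form. Its derivative is \eqref{e:power} with $\dot w$ replaced by $\dot u:=u(\dot z;\Ga[r])$. The Euler--Lagrange equation of $u$, tested with $\dot u-\dot w$, shows that this replacement does not change the value. All partial derivatives are continuous by \eqref{e:trunc}, Corollary~\ref{c:cont}, and Theorem~\ref{t:err}(iii).
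\end{proof}

\section{Vanishing viscosity evolutions}

Write $\D^m_\eps(t):=\D^m(t;\Ga_\eps(t))$. We construct $\Ga_\eps$ together with times $T_\eps^m\in[0,T]$ such that
\begin{equation}\label{e:rule}
\begin{cases}
\eps\,\dot l^m_\eps(t)=\D^m_\eps(t)^+&\text{for a.e.\ }t\in(0,T_\eps^m),\\[1mm]
\dot l^m_\eps(t)=0\ \text{ and }\ (t,\Ga_\eps(t))\in\Bl^m&\text{for }t\in(T_\eps^m,T).
\end{cases}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:viscous} and of \eqref{e:rule}]
Fix $\eps$. Let $l_k$ be the piecewise affine interpolation of the lengths $l_{\eps,k,i}$, and let $q_i^m\ge0$ be the slope of $l_k^m$ on the $i$-th step. Put $\D_i^m:=\D^m(t_{k,i};\Ga_{\eps,k,i})$. By Corollary~\ref{c:C1}, the derivative of the functional in \eqref{e:incr} with respect to the $m$-th length, at the minimizer, is $\eps q_i^m-\D_i^m$.

If $q_i^m>0$, the $m$-th arc may be shortened, so $\eps q_i^m\le\D_i^m$. If its tip is not blocked, it may be lengthened with the other arcs unchanged, by truncating a larger admissible crack. Then $\eps q_i^m\ge\D_i^m$. Hence
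\begin{equation}\label{e:discrete}
0\le\eps q_i^m\le(\D_i^m)^+\le\Lambda,\qquad\text{and}\quad\eps q_i^m=(\D_i^m)^+\ \text{ unless the tip is blocked.}
\end{equation}
By definition, a blocked tip stays blocked and never moves again. Let $T_k^m$ be the first node at which the $m$-th tip is blocked, or $T$ if there is none.

By \eqref{e:discrete}, the functions $l_k^m$ are $(\Lambda/\eps)$-Lipschitz. Along a subsequence, $l_k\to l_\eps$ uniformly, $T_k^m\to T_\eps^m$ for all $m$, and $\Ga_{\eps,k}(T)$ converges to some $\Ga_\eps^*\in\adcr$. Let $t_k(t)$ be the first node not smaller than $t$. By \eqref{e:trunc},
\[
\Ga_{\eps,k}(t)=\Ga_{\eps,k}(T)[l_k(t_k(t))]\to\Ga_\eps^*[l_\eps(t)]=:\Ga_\eps(t)\qquad\text{for every }t .
\]
So $\D^m(t_k(t);\Ga_{\eps,k}(t))\to\D^m_\eps(t)$ pointwise and boundedly. For $t<T_\eps^m$ and large $k$, \eqref{e:discrete} gives
\[
\eps\,(l_k^m(t)-l_0^m)=\int_0^t\D^m(t_k(\tau);\Ga_{\eps,k}(\tau))^+\,\de\tau ,
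\]
and dominated convergence yields the first line of \eqref{e:rule}. For $t>T_\eps^m$ and large $k$, the function $l_k^m$ is constant on $[t,T]$ and $(t_k(t),\Ga_{\eps,k}(t))\in\Bl^m$. This yields the second line.

Conditions (G1)$_\eps$--(G3)$_\eps$ are immediate from \eqref{e:rule}. Finally $\eps\|\dot l^m_\eps\|_{L^2}^2\le\Lambda\,(l^m_\eps(T)-l_0^m)$, which is bounded by Theorem~\ref{t:compact}.
\end{proof}

Now let $\eps\to0$ along a sequence, and set
\[
\sigma_\eps(t):=t+\sum_{m=1}^M\big(l^m_\eps(t)-l_0^m\big).
\]
Let $\tilt_\eps$ be the inverse of $\sigma_\eps$, extended by the value $T$ beyond $\sigma_\eps(T)$, and let $\till_\eps:=l_\eps\circ\tilt_\eps$. The functions $\tilt_\eps$ and $\till^m_\eps$ are nondecreasing and $1$-Lipschitz, and $\sigma_\eps(T)$ is bounded. By the theorems of Helly and Arzel\`a--Ascoli and by Theorem~\ref{t:compact}, along a subsequence
\[
\sigma_\eps\to\hat\sigma\ \text{pointwise},\quad(\tilt_\eps,\till_\eps)\to(\tilt,\till)\ \text{uniformly},\quad\Ga_\eps(T)\to\Ga^*,\quad\sigma_\eps(T_\eps^m)\to S^m .
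\]
Define
\[
S:=\hat\sigma(T),\qquad\tilga(\sigma):=\Ga^*[\till(\sigma)],\qquad\Ga(t):=\tilga(\hat\sigma(t)),\qquad\tild^m(\sigma):=\D^m(\tilt(\sigma);\tilga(\sigma)).
\]
By \eqref{e:trunc}, $\tilga$ is continuous and $\Ga_\eps\circ\tilt_\eps\to\tilga$ uniformly. Hence $\Ga_\eps(t)\to\Ga(t)$ for every $t$, and $\D_\eps^m\circ\tilt_\eps$ converges uniformly to the continuous function $\tild^m$. Passing to the limit in the definitions,
\begin{equation}\label{e:norm}
\tilt(\hat\sigma(t))=t\ \text{ on }[0,T],\qquad\tilt(\sigma)+\sum_{m=1}^M\big(\till^m(\sigma)-l_0^m\big)=\sigma\ \text{ on }[0,S].
\end{equation}
Both forms of Griffith's criterion follow from the next lemma.

\begin{lemma}\label{l:signs}
Let $I\subseteq(0,S)$ be an open interval.
\begin{itemize}
\item[(a)] If $\tild^m<0$ on $I$, then $\till^m$ is constant on $I$.
\item[(b)] If $\tild^m>0$ on $I$ and $I\subseteq(0,S^m)$, then $\tilt$ is constant and $\till^m$ is strictly increasing on $I$.
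\item[(c)] On $(S^m,S]$, $\till^m$ is constant and the $m$-th tip is not free.
\end{itemize}
\end{lemma}

\begin{proof}
Take $a<b$ in $I$, and put $a_\eps:=\tilt_\eps(a)$ and $b_\eps:=\tilt_\eps(b)$.

(a) For small $\eps$ we have $\D^m_\eps<0$ on $[a_\eps,b_\eps]$. By \eqref{e:rule}, $\till^m_\eps(a)=\till^m_\eps(b)$.

(b) There is $c>0$ such that, for small $\eps$, $b_\eps<T_\eps^m$ and $\D^m_\eps\ge c$ on $[a_\eps,b_\eps]$. Also $\dot\sigma_\eps\le1+M\Lambda/\eps$ by \eqref{e:Lambda} and \eqref{e:rule}. Therefore
\[
b-a\ \ge\ \till^m_\eps(b)-\till^m_\eps(a)\ \ge\ \frac c\eps\,(b_\eps-a_\eps)\ \ge\ \frac{c\,(b-a)}{\eps+M\Lambda}.
\]
Letting $\eps\to0$ gives $\tilt(a)=\tilt(b)$ and $\till^m(a)<\till^m(b)$.

(c) If $S^m<\sigma<S$, then $T_\eps^m<\tilt_\eps(\sigma)<T$ for small $\eps$. Use the second line of \eqref{e:rule} and the closedness of $\Bl^m$. The endpoint $S$ follows by continuity.
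\end{proof}

In particular, for $\sigma\in(0,S)\setminus\{S^m\}$,
\begin{equation}\label{e:both}
\text{if neither $\tilt$ nor $\till^m$ is constant near $\sigma$, then $\tild^m(\sigma)=0$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:bv}]
The convergence was shown above. The function $l^m=\till^m\circ\hat\sigma$ is nondecreasing, which gives (G1).

For (G2), suppose that the $m$-th tip is free at time $t$ and that $\tild^m(\hat\sigma(t))>0$. Both conditions are open, so they hold on an interval $[a,b]\subseteq[0,S]$, $a<b$, containing $\hat\sigma(t)$. By Lemma~\ref{l:signs}(c), $b\le S^m$. By Lemma~\ref{l:signs}(b), $\tilt\equiv t$ on $[a,b]$ and $\till^m(a)<\till^m(b)$. Now $\hat\sigma(\tau)\le a$ if $\tau<t$ or $\tau=0$, and $\hat\sigma(\tau)\ge b$ if $\tau>t$ or $\tau=T$. So $l^m$ oscillates by at least $\till^m(b)-\till^m(a)$ in every neighborhood of $t$ in $[0,T]$, and it is discontinuous at $t$.

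For (G3), discard the times $0$, $T$, $\tilt(S^m)$, and the countably many times with more than one preimage under $\tilt$. At any other time $t$, the function $\tilt$ is not constant near $\hat\sigma(t)$, and $\hat\sigma$ is continuous at $t$ by \eqref{e:norm}. If $\dot l^m(t)>0$, then $\till^m$ is not constant near $\hat\sigma(t)$ either. By \eqref{e:both}, $\D^m(t;\Ga(t))=\tild^m(\hat\sigma(t))=0$.
\end{proof}

\section{Parametrized evolutions}

The parametrized evolution is the pair $(\tilt,\tilga)$ constructed above.

\begin{proof}[Proof of Theorem~\ref{t:param}]
The functions $\tilt$ and $\till^m$ are nondecreasing and Lipschitz, which gives (pG1). The arcs $\tilga^m$ are Lipschitz in the Hausdorff metric, being initial pieces of length $\till^m$ of a fixed arc. By \eqref{e:norm}, $\tilt$ is onto.

Let $\sigma\in(0,S)\setminus\{S^1,\dots,S^M\}$ be a point of differentiability of $\tilt$ and $\till$. Then (pG2) follows from Lemma~\ref{l:signs}(b) and (c), and (pG3) follows from \eqref{e:both}. If $\tilt'(\sigma)=0$, then $\sum_j(\till^j)'(\sigma)=1$ by \eqref{e:norm}. By Lemma~\ref{l:signs}(a), $\tild^j(\sigma)\ge0$ whenever $(\till^j)'(\sigma)>0$. This is (pG4).

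Since $\tilt$ is monotone and Lipschitz, $z\circ\tilt$ is absolutely continuous. Its derivative is $\dot z(\tilt)\,\tilt'$, read as $0$ where $\tilt'=0$. The chain rule for $\sigma\mapsto\F(z(\tilt(\sigma));\Ga^*[\till(\sigma)])$, with Corollary~\ref{c:C1}, gives \eqref{e:balance}.

Finally, if $\tilt'(\sigma)>0$, then $\sigma$ is the only preimage of $\tilt(\sigma)$. By \eqref{e:norm} we get $\hat\sigma(\tilt(\sigma))=\sigma$, and hence $\Ga(\tilt(\sigma))=\tilga(\sigma)$.
\end{proof}

\end{document}
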